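\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dl}{\Delta_\lambda}
\newcommand{\uDl}{\underline{\Delta}_\lambda}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bphi}{\boldsymbol{\phi}}
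\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\nm}[1]{[\![#1]\!]}

\title{\bfseries The Exact Worst-Case Rate of Compressed\\ Exact Diffusion with Error Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CED-EF is a single-loop method of Alghunaim and Yuan for stochastic optimization over $N$ agents whose messages pass through $\delta$-contractive compressors. For spectral gap $\Dl$, its transient time was bounded by $\cO(N^3/(\delta^4\Dl^4))$ for smooth nonconvex objectives and by $\widetilde\cO(N/(\delta^2\Dl^2))$ under the Polyak--\L{}ojasiewicz condition. With the same algorithm and assumptions but a different tuning, we lower these bounds to $\cO(N^3/(\delta^2\Dl^2))$ and $\widetilde\cO(N/(\delta\Dl))$. We then prove that the nonconvex rate is exact. For $\delta\le1/2$, on a worst-case network, each of its terms is attained up to an absolute constant, however the five parameters of the method are chosen. On rings, tori and hypercubes the transient time is $\Theta(N\cH^2/\delta^2)$, where $\cH$ is a normalized Kemeny constant. This formula does not extend to every network: on some networks with two widely separated spectral scales, a small leakage parameter removes the dependence on $\delta$.
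\end{abstract}

\section{Introduction}
\subsection{Problem setup}
A network of $N\ge2$ agents seeks to minimize
\begin{equation}
f(x)=\frac1N\sum_{i=1}^Nf_i(x),\qquad f_i(x)=\Ex\,F_i(x;\xi_i),\qquad x\in\RR^n .
\end{equation}
Agent $i$ samples gradients of $f_i$ only, and it sends compressed messages to its neighbors only. A method has \emph{linear speedup} if, after $K$ iterations, its error has the order achieved by centralized minibatch SGD. For nonconvex problems with gradient variance $\sigma^2$, this order is $\sigma/\sqrt{NK}$. The number of iterations needed to reach that regime is the \emph{transient time}. It measures the cost of sparse connectivity and of compression.

Alghunaim and Yuan \cite{cedef} introduced CED-EF, which uses one stochastic gradient and one compressed vector per agent per iteration. They proved an upper bound on its transient time. We determine the true worst-case order.

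\subsection{Related work}
Exact diffusion \cite{ed,nids} removes the bias that heterogeneous data cause in decentralized SGD. Without compression, its transient time is $\cO(N^3/\Dl^2)$ in the nonconvex case and $\widetilde\cO(N/\Dl)$ under the Polyak--\L{}ojasiewicz (P\L) condition \cite{unified}. The bounds for the compressed methods Choco-SGD \cite{choco,choco2}, MoTEF \cite{motef}, CEDAS \cite{cedas} and CED-EF \cite{cedef} all contain higher powers of $1/\Dl$; see Table~\ref{tab}. To our knowledge, those of \cite{cedef} are the best available for contractive compressors.

Several ingredients of our analysis have precedents. Primal--dual methods are commonly viewed as proportional--integral feedback \cite{kia}, and compressed versions appear in \cite{yi}. Small-gain arguments were used for decentralized methods in \cite{diging}. For a single worker, error feedback is known to amplify gradient noise by $1/\delta$ rather than $1/\delta^2$ \cite{stich}. Bounds involving the whole spectrum are known for uncompressed decentralized SGD \cite{takezawa} and gradient tracking \cite{gt}. Algorithm-specific lower bounds for these two methods appear in \cite{pu,gt}. One of our hard instances is the piecewise quadratic used to bias local SGD \cite{glasgow}.

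A separate line of work runs many communication rounds per update, using accelerated gossip \cite{mg}, repeated compression \cite{neolithic}, or both in online convex optimization \cite{ascent}. Our lower bounds concern CED-EF and do not apply to such schemes.

\subsection{Contributions}
\begin{enumerate}
\item \textbf{Nonconvex rate.} Theorem~\ref{thm1} and Corollary~\ref{cor1} give the transient time $\cO(N^3/(\delta^2\Dl^2))$ for all $\delta\in(0,1]$. Compression thus costs no extra power of the spectral gap. Every higher-order term in the rate of \cite[Corollary~1]{cedef} is reduced or removed, and the guarantee also covers the agents' own iterates.
\item \textbf{P\L{} rate.} Theorem~\ref{thm2} and Corollary~\ref{cor2} give the transient time $\widetilde\cO(N/(\delta\Dl))$.
\item \textbf{Matching lower bound.} Theorem~\ref{thm3} holds for every choice of the five parameters, including choices that depend on $K$. It shows that the nonconvex rate is exact in the worst case, and that the transient time is exact on rings, tori and hypercubes.
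\item \textbf{Dependence on the spectrum.} The lower bound requires a spectrum without large jumps. Remark~\ref{rem2} shows that it is false without such a condition.
\end{enumerate}
We write $\lesssim$, $\gtrsim$ and $\asymp$ for relations that hold up to absolute constants. The letters $c$ and $C$ denote positive absolute constants.

\section{The algorithm}
\subsection{Network combination matrix}
Let the mixing matrix $W$ have eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N>-1$. Put $\Dl=1-\lambda_2$ and $\uDl=1-\lambda_N<2$. The matrix $M=(I-W)/\uDl$ has eigenvalues $0=\ell_1<\ell_2\le\dots\le\ell_N=1$. Define
\begin{equation}
\chi=\frac{\uDl}{\Dl}=\frac1{\ell_2},\qquad \cH=\sum_{i=2}^N\frac1{\ell_i},\qquad\text{so that}\qquad \max\{N/2,\chi\}\le\cH\le N\chi .
\end{equation}
The number $\cH/\uDl$ is Kemeny's constant of $W$.

\subsection{CED-EF}
Bold letters stack the agents' vectors, and $N\times N$ matrices act blockwise. Let $\g^k$ stack the stochastic gradients $\nabla F_i(x_i^k;\xi_i^k)$, and let $W_\gamma=I-\gamma(I-W)$. The parameters are $\alpha,\beta,\theta>0$ and $\gamma,\eta\in(0,1]$. Starting from $\bphi^0=\x^0=\one\otimes x^0$ and $\y^0=\e^0=0$, CED-EF \cite{cedef} iterates
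\begin{equation}\label{alg}
\begin{aligned}
\hat\x^k&=\x^k-\alpha\g^k-\y^k, & \q^k&=\cC(\hat\x^k-\bphi^k+\eta\e^k),\\
\e^{k+1}&=\e^k+\hat\x^k-\bphi^k-\q^k, & \bphi^{k+1}&=\bphi^k+\beta\q^k,\\
\y^{k+1}&=\y^k+\gamma(I-W)(\bphi^k+\theta\q^k),\qquad & \x^{k+1}&=W_\gamma\bphi^{k+1}.
\end{aligned}
\end{equation}
Here $\cC$ applies agent $i$'s compressor $\cC_i$ to block $i$. Only $\q^k$ is transmitted, because the agents update $W\bphi^k$ incrementally. As in \cite{cedef}, progress is measured at the centroid $\bar v^k=\frac1N\sum_i(\phi_i^k+\beta e_i^k)$, written $\bar\phi_e^k$ there. We use the combinations
\begin{equation}
\tau=\alpha\beta,\qquad a=\gamma(\beta+\theta)\uDl,\qquad \rho=\frac{\beta}{\beta+\theta}.
\end{equation}
For any $\gamma$, every triple with $\tau>0$, $a>0$ and $0<\rho<1$ is realized by some $\alpha,\beta,\theta$.

\section{Convergence results}
\subsection{Main assumptions}
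Our assumptions are those of \cite{cedef}. Let $\mathcal F^k$ be generated by all randomness before iteration $k$.

\begin{assumption}[Weight matrix]\label{a1}
$W$ is nonnegative, symmetric, doubly stochastic, primitive, and supported on the communication graph.
\end{assumption}
\begin{assumption}[Objective]\label{a2}
Each $\nabla f_i$ is $L$-Lipschitz, and $f^\star=\inf f>-\infty$.
\end{assumption}
\begin{assumption}[Gradient noise]\label{a3}
Given $\mathcal F^k$, the vectors $\omega_i^k=\nabla F_i(x_i^k;\xi_i^k)-\nabla f_i(x_i^k)$ are independent across agents, have mean zero, and have second moment at most $\sigma^2$.
\end{assumption}
\begin{assumption}[Compression]\label{a4}
For some $\delta\in(0,1]$, $\Ex\|\cC_i(x)-x\|^2\le(1-\delta)\|x\|^2$ for all $x$ and $i$. The compressors' randomness is independent of the past and of the gradient samples.
\end{assumption}
Throughout, $F_0$ is an upper bound on $f(x^0)-f^\star$, and $\varsigma_0^2=\frac1N\sum_i\|\nabla f_i(x^0)-\nabla f(x^0)\|^2$.

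\subsection{General nonconvex results}
Call the parameters \emph{admissible} if
\begin{subequations}\label{adm}
\begin{gather}
a\le1,\qquad \rho\le\min\Big\{\frac a{4\chi},\frac{\eta\delta}{200}\Big\},\qquad \tau L\le\frac\rho{30},\label{adm1}\\
\min\{a\ell_i,\eta\}\le\frac\delta{200}\max\{a\ell_i,\eta\}\qquad(2\le i\le N).\label{adm2}
\end{gather}
\end{subequations}

\begin{theorem}[Nonconvex setting]\label{thm1}
Under Assumptions~\ref{a1}--\ref{a4}, admissible parameters give, for every $K\ge1$,
\begin{equation}\label{main}
\frac1K\sum_{k=0}^{K-1}\Ex\Big[\|\nabla f(\bar v^k)\|^2+\frac1N\sum_{i=1}^N\|\nabla f(x_i^k)\|^2\Big]
\lesssim\frac{F_0}{\tau K}+\frac{\tau L\sigma^2}N+\tau^2L^2\Big(\sigma^2\Psi+\frac{\varsigma_0^2}{\rho^3K}\Big),
\end{equation}
where $\Psi=\dfrac{\cH}{Na}+\dfrac{a+\delta}{\eta^2\delta^2}$.
\end{theorem}
Appendix~\ref{appC} proves the theorem and the following corollary.

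\begin{corollary}[Convergence rate]\label{cor1}
Choose
\begin{equation}\label{tune}
\eta=1,\qquad\gamma=\frac\delta{400},\qquad\beta=\frac{\delta\Dl}{400\,\uDl^2},\qquad\theta=\frac2{\uDl}-\beta .
\end{equation}
With the stepsize \eqref{step}, the left side of \eqref{main} is at most an absolute constant times
\begin{equation}\label{rate}
\sqrt{\frac{LF_0\sigma^2}{NK}}+\Big(\frac{L^2F_0^2\sigma^2\cH}{N\delta K^2}\Big)^{1/3}+\frac{\big(LF_0+(LF_0\varsigma_0)^{2/3}\big)\chi}{\delta K}.
\end{equation}
For fixed $L,F_0,\varsigma_0$ and $\sigma>0$, the transient time is therefore
\[
K_{\rm tr}=\cO\Big(\frac{N\cH^2}{\delta^2}\Big)\le\cO\Big(\frac{N^3}{\delta^2\Dl^2}\Big).
\]
\end{corollary}

\begin{remark}[Comparison]
The analysis of \cite{cedef} requires $a<4\rho$, which makes the eigenvalues of the disagreement recursion complex. We require $a\ge4\chi\rho$, which makes them real. When $\uDl\asymp1$, the two tunings differ in order only through $\gamma$, which is $\delta$ here and $\delta\Dl$ there. In the rate of \cite{cedef}, the $K^{-2/3}$ term has coefficient $(\chi/\delta)^{2/3}$, while ours is at most $(\chi/\delta)^{1/3}$. Its $K^{-4/5}$ term disappears, and the factors $\chi^{5/3}$ and $\chi^2$ in its $K^{-1}$ terms both become $\chi$.
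\end{remark}

\subsection{P\L{} condition result}
\begin{assumption}[P\L{} condition]\label{a5}
For some $0<\mu\le L$, $\|\nabla f(x)\|^2\ge2\mu(f(x)-f^\star)$ for all $x$.
\end{assumption}

\begin{theorem}[P\L{} setting]\label{thm2}
Under Assumptions~\ref{a1}--\ref{a5}, admissible parameters give
\[
\Ex f(\bar v^K)-f^\star\lesssim\Big(F_0+\frac{\varsigma_0^2}L\Big)e^{-\mu\tau K}+\frac{\tau L\sigma^2}{\mu N}+\frac{\tau^2L^2\sigma^2\Psi}\mu .
\]
\end{theorem}

\begin{corollary}[P\L{} rate]\label{cor2}
With \eqref{tune} and a suitable $\tau$,
\[
\Ex f(\bar v^K)-f^\star\le\widetilde\cO\Big(\frac{L\sigma^2}{\mu^2NK}+\frac{L^2\sigma^2\cH}{\mu^3N\delta K^2}\Big)+C\Big(F_0+\frac{\varsigma_0^2}L\Big)\exp\Big(-\frac{c\mu\delta K}{L\chi}\Big).
\]
For $\sigma>0$, the transient time is $\widetilde\cO(L\cH/(\mu\delta))\le\widetilde\cO(LN/(\mu\delta\Dl))$.
\end{corollary}
Both statements are proved in Appendix~\ref{appD}.

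\begin{table}[t]
\centering
\caption{Transient times, without problem constants and, in the last column, logarithms. The first four rows are as tabulated in \cite{cedef}. CEDAS assumes an unbiased compressor with relative variance $C_{\rm u}\ge1$, which can be rescaled to have $\delta=1/(1+C_{\rm u})$.}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
Method & Nonconvex & P\L{} or strongly convex\\
\midrule
Choco-SGD (bounded gradients) & $N^3/(\delta^4\Dl^8)$ & $N/(\delta^2\Dl^4)$\\
MoTEF & $N^3/(\delta^4\Dl^{10})$ & $N/(\delta^2\Dl^5)$\\
CEDAS & $N^3C_{\rm u}^6/\Dl^4$ & $NC_{\rm u}^3/\Dl^2$\\
CED-EF \cite{cedef} & $N^3/(\delta^4\Dl^4)$ & $N/(\delta^2\Dl^2)$\\
\midrule
CED-EF, this paper & $N^3/(\delta^2\Dl^2)$, tight & $N/(\delta\Dl)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Lower bound}
Fix $W$, $\delta$, $L>0$, $F_0>0$, $\sigma\ge0$ and the parameters. Let $\cE_K$ be the supremum of $\frac1K\sum_{k<K}\Ex\|\nabla f(\bar v^k)\|^2$ over all problems in $\RR^3$ that satisfy Assumptions~\ref{a2}--\ref{a4}, $f(x^0)-f^\star\le F_0$ and $\varsigma_0^2\le LF_0$.

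Call $W$ \emph{graded} if $\ell_{i+1}\le4\ell_i$ for $2\le i<N$. Call it \emph{walk-regular} if each power of $W$ has a constant diagonal. Rings, tori and hypercubes with equal edge weights are walk-regular by symmetry. They are also graded. Indeed, their eigenvalues $\ell_i$ are proportional to sums of terms $\sin^2(\pi j/m)$ with $0\le j\le m/2$, and raising one index $j$ by one multiplies a positive sum by at most $4$.

Our worst-case network is as follows. Let $N\ge4$, $m=\lfloor N/4\rfloor$ and $1\le\chi\le4^m$. Let $\Pi_p$ be the orthogonal projector onto the difference of the coordinate vectors $2p-1$ and $2p$. Put
\begin{equation}\label{Wo}
W^\circ=I-\frac M2,\qquad M=\frac1\chi\Big(I-\frac{\one\one^{\mathsf T}}N\Big)+\sum_{p=1}^m\big(\chi^{p/m-1}-\chi^{-1}\big)\Pi_p .
\end{equation}
This matrix satisfies Assumption~\ref{a1}, with $\uDl=1/2$ and $\Dl=1/(2\chi)$. The nonzero eigenvalues of $M$ are $\chi^{p/m-1}$ for $1\le p\le m$, and $1/\chi$ with multiplicity $N-1-m\ge N/2$. Hence $W^\circ$ is graded and $\cH\asymp N\chi$.

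\begin{theorem}[Lower bound for every tuning]\label{thm3}
Let $\delta\le1/2$. Let $W$ be graded and walk-regular, or let $W=W^\circ$. Let $K\ge K_0=C_0\frac\chi\delta\log\frac{N\chi}\delta$, where $C_0$ is a large absolute constant. Then, for all $\alpha,\beta,\theta>0$ and $\gamma,\eta\in(0,1]$,
\begin{equation}\label{lb}
\cE_K\gtrsim\min\Big\{LF_0,\ \frac{F_0}{\tau K}+\tau^2L^2\sigma^2\Big(\frac1\delta+\frac1N\sum_{i=1}^N\frac1{\delta\ell_i+\tau L}\Big)\Big\}.
\end{equation}
If $W=W^\circ$, then also $\cE_K\gtrsim LF_0\chi/(\delta K)$.
\end{theorem}

\begin{corollary}[Exact rate and transient time]\label{cor3}
Assume the setting of Theorem~\ref{thm3}.
\begin{enumerate}
\item[(a)] For $W=W^\circ$, the infimum of $\cE_K$ over the parameters satisfies
\[
\inf\cE_K\asymp\sqrt{\frac{LF_0\sigma^2}{NK}}+\Big(\frac{L^2F_0^2\sigma^2}{\delta\Dl K^2}\Big)^{1/3}+\frac{LF_0}{\delta\Dl K}
\]
whenever the right side is at most $LF_0$.
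\item[(b)] Let $L=F_0=\sigma=1$. For every $b\ge1$ there is $c_b>0$, depending only on $b$, such that no tuning achieves $\cE_K\le b/\sqrt{NK}$ for $K_0\le K\le c_bN\cH^2/\delta^2$.
\end{enumerate}
\end{corollary}
The proofs are in Appendix~\ref{appE}. By part (b) and Corollary~\ref{cor1}, the transient time on these networks is $\Theta(N\cH^2/\delta^2)$. On $W^\circ$ this is $\Theta(N^3/(\delta^2\Dl^2))$. On the standard graphs it compares with the earlier bound as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
& Ring & Two-dimensional torus & Hypercube\\
\midrule
Order of $\cH$ & $N^2$ & $N\log N$ & $N$\\
Bound of \cite{cedef} & $N^{11}/\delta^4$ & $N^7/\delta^4$ & $N^3\log^4N/\delta^4$\\
Exact order & $N^5/\delta^2$ & $N^3\log^2N/\delta^2$ & $N^3/\delta^2$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}[Gradedness cannot be dropped]\label{rem2}
Let $N\ge4$ be even, and replace the sum in \eqref{Wo} by $(1-1/\chi)\sum_{p\le N/2}\Pi_p$. The resulting network is vertex-transitive, has $\ell_i\in\{1/\chi,1\}$ for $i\ge2$, and has $\cH\asymp N\chi$. If $\chi\ge(200/\delta)^4$, then $a=1$, $\eta=\delta/200$ and $\rho=1/(4\chi)$ satisfy \eqref{adm} for $\tau L\le\rho/30$, and $\Psi\lesssim\chi$. Theorem~\ref{thm1} then yields \eqref{rate} with $\delta$ replaced by $1$. The transient time is $\cO(N\cH^2)$, with no dependence on the compression level.
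\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm3} concerns parameters that are constant during a run and the criterion $\nabla f(\bar v^k)$. It uses worst-case compressors allowed by Assumption~\ref{a4}, so a specific compressor may perform better. We do not determine the transient time of every individual network, and we do not prove a lower bound matching Corollary~\ref{cor2}.
\end{remark}

\appendix
\section{Convergence analysis preliminaries}
\subsection{Proportional--integral form}
Set $\beps^k=\beta\e^k$, $\bv^k=\bphi^k+\beps^k$ and $\bu^k=\beta\y^k-\gamma\theta(I-W)\bphi^k$. Let $\s^k=\beta(\hat\x^k-\bphi^k+\eta\e^k)$ be the scaled input of the compressor, and let $\bnu^k=\s^k-\beta\q^k$ be its residual.

\begin{lemma}\label{pi}
For all parameters, $\bu^0=\beps^0=0$ and
\begin{align*}
\bv^{k+1}&=\bv^k-aM\bphi^k-\bu^k-\tau\g^k, & \bu^{k+1}&=\bu^k+a\rho M\bphi^k,\\
\s^k&=\bv^{k+1}-\bv^k+\eta\beps^k, & \beps^{k+1}&=(1-\eta)\beps^k+\bnu^k.
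\end{align*}
In particular, $\bar v^{k+1}=\bar v^k-\tau\bar g^k$, where a bar denotes the average over agents.
\end{lemma}
\begin{proof}
By \eqref{alg}, $\bv^{k+1}-\bv^k=\beta(\hat\x^k-\bphi^k)=-\beta\gamma(I-W)\bphi^k-\beta\y^k-\tau\g^k$. Substituting for $\beta\y^k$ gives the first identity. The terms in $\q^k$ cancel in $\bu^{k+1}-\bu^k$, which leaves $\beta\gamma(I-W)\bphi^k=a\rho M\bphi^k$. The other two identities follow from the definitions. Finally, $\bar u^k=0$ for all $k$.
\end{proof}

\subsection{Modal representation}
On sequences indexed by $k\ge0$, define
\[
(R_rw)^k=\sum_{j<k}(1-r)^{k-1-j}w^j,\qquad R=R_0,\qquad S_r=I-rR_r .
\]
These causal convolutions commute, and they satisfy $S_r=(I+rR)^{-1}$ and $RS_r=R_r$. Any polynomial in $R$ with constant term $1$ is invertible.

Fix an orthonormal eigenbasis of $M$ whose first vector is $\one/\sqrt N$. For an eigenvector $\sq$ with eigenvalue $\ell$, plain letters denote components along $\sq$; for example, $v^k=\sum_i\sq_iv_i^k$. Put
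\[
A=a\ell,\qquad B=a\rho\ell,\qquad P(y)=1+Ay+By^2,\qquad Q(y)=(1+\eta y)P(y).
\]

\begin{lemma}\label{modal}
In every mode, $\varepsilon=R_\eta\nu$ and
\begin{align}
v-v^0&=RP(R)^{-1}\big[(A+BR)\varepsilon-\tau g\big],\label{v}\\
s&=\big(I-Q(R)^{-1}\big)\nu-\tau P(R)^{-1}g.\label{s}
\end{align}
\end{lemma}
\begin{proof}
Let $d^k=v^{k+1}-v^k$, so that $v-v^0=Rd$. If $\ell>0$ then $v^0=0$, and if $\ell=0$ then $A=B=0$. In both cases Lemma~\ref{pi} gives $d=-(A+BR)(Rd-\varepsilon)-\tau g$. This is \eqref{v}. Since $\varepsilon=RS_\eta\nu$, we also have $P(R)d=(P(R)-I)S_\eta\nu-\tau g$ and $\eta\varepsilon=(I-S_\eta)\nu$. Now $s=d+\eta\varepsilon$ gives \eqref{s}.
\end{proof}

\section{Intermediate lemmas}
In this section the parameters are admissible. Fix $K$ and $\vartheta\in[1-\rho/2,1]$, and define
\[
\nm w^2=\sum_{k<K}\vartheta^{K-1-k}\,\Ex\|w^k\|^2,\qquad\Omega=\sum_{k<K}\vartheta^{K-1-k}.
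\]
All second moments are finite, by induction on $k$. Operator norms below refer to $\nm\cdot$.

\subsection{Filter bounds}
A delay by $j$ steps has norm at most $\vartheta^{-j/2}$. Summing a geometric series gives $\|R_r\|\le(\sqrt\vartheta-1+r)^{-1}\le(r-\rho/2)^{-1}$ for $r\in[\rho,1]$. Also, each modal component $\omega$ of the noise is a martingale difference sequence with second moment at most $\sigma^2$, by Assumption~\ref{a3}. Hence, for $r\in[\rho,1]$,
\begin{equation}\label{filt}
\|rR_r\|\le1+\frac\rho r\le2,\qquad\|S_r\|\le3,\qquad\nm{R_r\omega}\le\sigma\sqrt{\Omega/r}.
\end{equation}
For $\ell>0$ we have $A\ge4\rho$. Thus $P(y)=(1+r_1y)(1+r_2y)$, where $r_1,r_2$ are real and
\begin{equation}\label{roots}
\rho\le r_2\le2\rho\le A/2\le r_1\le A\le1 .
\end{equation}

The next lemma shows that the compression residual returns to the compressor with gain barely above one, whatever the spectral gap.

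\begin{lemma}[Loop gain]\label{gain}
In every mode, $\|I-Q(R)^{-1}\|\le1+\delta/4$.
\end{lemma}
\begin{proof}
For $\ell=0$ the operator is $\eta R_\eta$, and \eqref{adm1} and \eqref{filt} give the claim. For $\ell>0$, order $\eta,r_1,r_2$ as $m_1\ge m_2\ge m_3\ge\rho$. Then
\[
I-Q(R)^{-1}=I-S_{m_1}S_{m_2}S_{m_3}=m_1R_{m_1}+R_{m_1}\big(m_2S_{m_2}+m_3S_{m_2}S_{m_3}\big).
\]
By \eqref{filt}, the norm is at most $1+25m_2/m_1$. If $A\le\eta$, then $m_2/m_1=r_1/\eta\le\delta/200$ by \eqref{adm2}. If $A>\eta$, then $\eta\le\delta A/200$ and $r_2\le2\rho\le\eta$, so $m_2/m_1=\eta/r_1\le\delta/100$.
\end{proof}

\subsection{Intermediate bounds}
Let $\bar\nabla^k=\frac1N\sum_i\nabla f_i(x_i^k)$, and put $\mathsf B=\nm{\bar\nabla}$ and $\mathsf X=\nm{\x-\one\otimes\bar v}/\sqrt N$.

\begin{lemma}[Disagreement]\label{dis}
We have $L^2\mathsf X^2\le\frac18\mathsf B^2+C\cN$, where
\[
\cN=\Omega\Big(\frac{\tau L\sigma^2}N+\tau^2L^2\sigma^2\Psi\Big)+\vartheta^{K-1}\frac{\tau^2L^2\varsigma_0^2}{\rho^3}.
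\]
\end{lemma}
\begin{proof}
\emph{Step 1: heterogeneity.} Define a lagged centroid by $z^0=x^0$ and $z^{k+1}=z^k+\rho(\bar v^k-z^k)$. Then $\bar v-z=-\tau R_\rho\bar g$. By \eqref{filt},
\begin{equation}\label{P}
\mathsf P:=\nm{\bar v-z}\le\frac{2\tau}\rho\mathsf B+\tau\sigma\sqrt{\frac\Omega{N\rho}} .
\end{equation}
Split $\g=\bom+\mathbf m+\h$, where $h_i^k=\nabla f_i(z^k)$ and $m_i^k=\nabla f_i(x_i^k)-h_i^k$. Let $\dot\h^k=\h^{k+1}-\h^k$. Smoothness gives
\[
\nm{\mathbf m}\le\sqrt NL(\mathsf X+\mathsf P),\qquad\nm{\dot\h}\le\sqrt NL\rho\mathsf P .
\]
In a mode with $\ell>0$, we have $(S_{r_2}h)^k=(R_{r_2}\dot h)^k+(1-r_2)^kh^0$. Since $(1-r_2)^2\le\vartheta(1-\rho)$,
\[
U:=\nm{S_{r_2}(m+h)}\le3\nm m+\frac2\rho\nm{\dot h}+\|h^0\|\sqrt{\vartheta^{K-1}/\rho}.
\]
Let $N\mathsf U^2$ be the sum of $U^2$ over these modes. The corresponding sum of $\|h^0\|^2$ is $N\varsigma_0^2$. Minkowski's inequality gives
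\begin{equation}\label{U}
\mathsf U\le3L\mathsf X+5L\mathsf P+\varsigma_0\sqrt{\vartheta^{K-1}/\rho}.
\end{equation}

\emph{Step 2: compression error.} For $\ell>0$, equation \eqref{s} reads
\[
s+\tau\omega=(I-Q(R)^{-1})\nu-\tau S_{r_1}S_{r_2}(m+h)+\tau(r_1R_{r_1}+r_2S_{r_1}R_{r_2})\omega .
\]
For $\ell=0$, the last two terms are replaced by $-\tau\sqrt N\,\bar\nabla$. Put $\mathsf V=\nm\bnu/\sqrt N$. Lemma~\ref{gain} and \eqref{filt} give
\[
\nm{\s+\tau\bom}/\sqrt N\le(1+\delta/4)\mathsf V+\mathsf D,\qquad\mathsf D:=\tau\big(\mathsf B+3\mathsf U+4\sigma\sqrt{a\Omega}\big).
\]
By Lemma~\ref{pi}, $\s^k+\tau\bom^k$ is $\mathcal F^k$-measurable, so it is uncorrelated with $\bom^k$. Assumption~\ref{a4} and Young's inequality with weight $\delta/4$ now yield
\[
\mathsf V^2\le(1-\delta)\Big[\big((1+\tfrac\delta4)\mathsf V+\mathsf D\big)^2+\tau^2\sigma^2\Omega\Big]\le(1-\tfrac\delta4)\mathsf V^2+\frac4\delta\mathsf D^2+\tau^2\sigma^2\Omega .
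\]
Hence $\mathsf V\le4\mathsf D/\delta+2\tau\sigma\sqrt{\Omega/\delta}$. Using $\beps=R_\eta\bnu$ and $\rho\le\eta\delta/200$, we obtain
\begin{equation}\label{E}
\mathsf E:=\frac{\nm\beps}{\sqrt N}\le\frac{2\mathsf V}\eta\le\frac\tau{25\rho}(\mathsf B+3\mathsf U)+C\tau\sigma\sqrt{\Omega\Psi}.
\end{equation}

\emph{Step 3: closing the loop.} For $\ell>0$, equation \eqref{v} reads
\[
v=R_{r_1}\big[AS_{r_2}\varepsilon+BR_{r_2}\varepsilon-\tau S_{r_2}(m+h)\big]-\tau S_{r_2}R_{r_1}\omega .
\]
By \eqref{filt} and \eqref{roots},
\[
\nm v\le20\nm\varepsilon+\frac\tau\rho U+5\tau\sigma\sqrt{\frac\Omega{a\ell}}.
\]
Now $\x-\one\otimes\bar v=W_\gamma(\bv-\one\otimes\bar v-\beps)$, and $W_\gamma$ has spectral norm $1$. Summing over the modes and using \eqref{E},
\[
\mathsf X\le21\mathsf E+\frac\tau\rho\mathsf U+5\tau\sigma\sqrt{\frac{\Omega\cH}{Na}}\le\frac\tau\rho(\mathsf B+4\mathsf U)+C\tau\sigma\sqrt{\Omega\Psi}.
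\]
Multiply by $L$, insert \eqref{U} and \eqref{P}, and use $\tau L/\rho\le1/30$. This gives
\[
L\mathsf X\le\tfrac25L\mathsf X+\big(\tfrac1{30}+\tfrac{40}{900}\big)\mathsf B+C\sqrt\cN .
\]
Thus $L\mathsf X\le\frac14\mathsf B+C\sqrt\cN$. Squaring proves the lemma.
\end{proof}

\begin{lemma}[Centroid descent]\label{desc}
For every $k$,
\[
\Ex f(\bar v^{k+1})\le\Ex f(\bar v^k)-\frac\tau2\Ex\|\nabla f(\bar v^k)\|^2-\frac\tau4\Ex\|\bar\nabla^k\|^2+\frac{\tau L^2}{2N}\Ex\|\x^k-\one\otimes\bar v^k\|^2+\frac{\tau^2L\sigma^2}{2N}.
\]
\end{lemma}
\begin{proof}
This standard step also appears in \cite{cedef}. By smoothness and Lemma~\ref{pi}, the conditional expected increase of $f$ is at most
\[
-\tau\langle\nabla f(\bar v^k),\bar\nabla^k\rangle+\tfrac12\tau^2L\big(\|\bar\nabla^k\|^2+\sigma^2/N\big).
\]
Expand the inner product by polarization. Then use $\tau L\le1/2$ and $\|\bar\nabla^k-\nabla f(\bar v^k)\|^2\le\frac{L^2}N\|\x^k-\one\otimes\bar v^k\|^2$.
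\end{proof}

\section{Nonconvex proof}\label{appC}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\vartheta=1$, so that $\Omega=K$. Sum Lemma~\ref{desc} over $k<K$ and apply Lemma~\ref{dis}:
\[
\tfrac12\nm{\nabla f(\bar v)}^2+\tfrac18\mathsf B^2\le F_0/\tau+C\cN .
\]
Applying Lemma~\ref{dis} again gives $L^2\mathsf X^2\lesssim F_0/\tau+\cN$. Finally, use $\|\nabla f(x_i^k)\|^2\le2\|\nabla f(\bar v^k)\|^2+2L^2\|x_i^k-\bar v^k\|^2$ and divide by $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The choice \eqref{tune} gives $a=\delta/200$ and $\rho=\delta/(800\chi)$. It is admissible whenever $\tau L\le\rho/30$. Since $\cH\ge N/2$, we have $\Psi\lesssim\cH/(N\delta)$. Take
\begin{equation}\label{step}
\tau=\min\Big\{\Big(\frac{NF_0}{L\sigma^2K}\Big)^{1/2},\ \Big(\frac{N\delta F_0}{L^2\sigma^2\cH K}\Big)^{1/3},\ \rho\Big(\frac{F_0}{L^2\varsigma_0^2}\Big)^{1/3},\ \frac\rho{30L}\Big\},
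\end{equation}
omitting any entry with a zero denominator. Every other term on the right of \eqref{main} is then $\lesssim F_0/(\tau K)$. Bounding $1/\tau$ by the sum of the reciprocals of the entries gives \eqref{rate}. Up to problem constants, the first term of \eqref{rate} dominates the second once $K\ge N\cH^2/\delta^2$. It dominates the third once $K\ge N\chi^2/\delta^2$, and $\chi\le\cH$.
\end{proof}

\section{P\L{} convergence proof}\label{appD}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\vartheta=1-\mu\tau\ge1-\rho/30$. Insert Assumption~\ref{a5} into Lemma~\ref{desc}, unroll the recursion, and apply Lemma~\ref{dis}:
\[
\Ex f(\bar v^K)-f^\star\le\vartheta^KF_0+\frac\tau2L^2\mathsf X^2-\frac\tau4\mathsf B^2+\frac{\tau^2L\sigma^2\Omega}{2N}\le\vartheta^KF_0+C\tau\cN .
\]
The claim follows from $\tau\Omega\le1/\mu$, $\vartheta^{K-1}\le2e^{-\mu\tau K}$ and $\tau^3L^2/\rho^3\le1/L$.
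\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $F_0'=F_0+\varsigma_0^2/L$ and $\bar\tau=\rho/(30L)$. If $\sigma=0$, take $\tau=\bar\tau$. Otherwise take
\[
\tau=\min\Big\{\bar\tau,\ \frac1{\mu K}\log\Big(e+\frac{\mu^2NKF_0'}{L\sigma^2}\Big)\Big\}.
\]
Then $F_0'e^{-\mu\tau K}\le F_0'e^{-\mu\bar\tau K}+L\sigma^2/(\mu^2NK)$ and $\tau=\widetilde\cO(1/(\mu K))$. Theorem~\ref{thm2} gives the rate. Its first term dominates once $K\ge L\cH/(\mu\delta)$, up to logarithms, because $\chi\le\cH$.
\end{proof}

\section{Lower bound proof}\label{appE}
The parameters are now arbitrary, and we write $t=\tau L$. Instances of dimension below three are padded with inactive coordinates. The identity map satisfies Assumption~\ref{a4}. Gaussian noise is always independent across agents and iterations.

Depending on the parameters, we use one of three mechanisms. Small leakage lets compression errors accumulate. A large gain $a$ makes the method unstable. A small gain leaves a large disagreement, which biases the centroid.

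\subsection{Reductions}
With the identity compressor and identical noiseless objectives, CED-EF is gradient descent with stepsize $\tau$. Consider the Huber function with curvature $L$ and slope $G$, where $G^2=F_0/(\tau K+1/(2L))$. Start at $x^0=G/L+\tau KG$. The initial gap is $F_0$, and the gradient equals $G$ throughout. Hence
\begin{equation}\label{huber}
\cE_K\ge G^2\ge\frac{LF_0}{1+tK}.
\end{equation}
If $t\ge2$, the function $Lx^2/2$ gives $\cE_K\ge2LF_0$. Theorem~\ref{thm3} therefore holds if $t\ge2$ or $tK\le C$.

Otherwise, replace $L$ by $c_0L/2$, where $c_0\le1/12$ is a small absolute constant fixed below. This shrinks the problem class and changes the claimed bounds by constant factors only. We may thus assume
\begin{equation}\label{red}
6/K\le t\le c_0 .
\end{equation}

Next, take $f_i=Lx^2/2$ and $x^0=0$, with Gaussian noise and the identity compressor. Then $\bar v^{k+1}=(1-t)\bar v^k-\tau\bar\omega^k$. For $k\ge K/2$ this gives $\Ex|\bar v^k|^2\gtrsim\tau^2\sigma^2/(Nt)$. Hence $\cE_K\gtrsim t\sigma^2/N$, which is the term $i=1$ of \eqref{lb}.

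\subsection{Auxiliary results}
Write points of $\RR^3=\CC\times\RR$ as $x=(x_\CC,x_\RR)$. For $\delta'\in[\delta,1/2]$ and $\zeta\in\CC$ with $b_0^2:=1-\delta'-|\zeta|^2\ge0$, define
\begin{equation}\label{comp}
\cC_i(x)=x-\Big(\zeta x_\CC,\ \sqrt{(1-\delta')x_\RR^2+b_0^2|x_\CC|^2}\Big).
\end{equation}
This map is positively homogeneous, and $\|\cC_i(x)-x\|^2=(1-\delta')\|x\|^2$. Take objectives
\begin{equation}\label{obj}
f_i(x)=\varphi_i(x_\CC)+\tfrac L2x_\RR^2,\qquad x_\RR^0=0,
\end{equation}
with no noise in the real coordinate. The complex coordinate then evolves on its own, with $\bnu_\CC=\zeta\s_\CC$. The next lemma shows that activity in this coordinate biases the real one.

\begin{lemma}[Accumulated bias]\label{bias}
Suppose an instance \eqref{comp}--\eqref{obj} belongs to the problem class. Put $w_j=\frac1N\sum_i\Ex|s_{i,\CC}^j|$. Then
\[
\sqrt{\cE_K}\ge\frac{Lb_0\sqrt{\delta'}}{16(1+\delta'\eta K)}\sum_{j\le K/4}w_j .
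\]
\end{lemma}
\begin{proof}
Let $V^k=\Ex\bar v_\RR^k$ and $E^k=\Ex\bar\varepsilon_\RR^k$. Both vanish at $k=0$. By Lemma~\ref{pi},
\[
V^{k+1}=(1-t)V^k+tE^k,\qquad E^{k+1}=(1-\eta)E^k+\Ex\bar\nu_\RR^k .
\]
Both sequences are nonnegative, because $\nu_{i,\RR}\ge0$. The Cauchy--Schwarz inequality gives $\nu_{i,\RR}\ge(1-\delta')s_{i,\RR}+b_0\sqrt{\delta'}|s_{i,\CC}|$. Since $\Ex\bar s_\RR^k=V^{k+1}-V^k+\eta E^k$, it follows that
\[
E^{k+1}-E^k\ge-\delta'\eta E^k+(1-\delta')(V^{k+1}-V^k)+b_0\sqrt{\delta'}\,w_k .
\]
Summing and using $V^k\ge0$ gives $E^k+\delta'\eta\sum_{j<k}E^j\ge b_0\sqrt{\delta'}\sum_{j<k}w_j$. Sum this over $k<K'=\lfloor K/2\rfloor$. As $K\ge12$,
\[
(1+\delta'\eta K)\sum_{k<K'}E^k\ge b_0\sqrt{\delta'}\,\frac K8\sum_{j\le K/4}w_j .
\]
By \eqref{red}, $\sum_{k<K}V^k=\sum_{j<K}E^j(1-(1-t)^{K-1-j})\ge\frac12\sum_{j<K'}E^j$. Finally, Jensen's inequality gives $\sqrt{\cE_K}\ge\frac LK\sum_{k<K}V^k$.
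\end{proof}

\begin{lemma}[Instability]\label{blow}
Consider a noiseless instance as in Lemma~\ref{bias}, with $\delta'=\delta$ and $b_0^2\ge\delta/2$. Suppose the component $s$ of $\s_\CC$ along some unit vector satisfies
\begin{equation}\label{Pi}
\Pi(R)s=-\tau(I+\eta R)h,\qquad\Pi(y)=\prod_{j=0}^2(1-D_jy),
\end{equation}
where $h$ is a constant sequence with $|h|^2\ge LF_0$. If $\max_j|1+D_j|\ge1+g_0$, with $g_0=\delta/(2\chi)$, then $\cE_K\gtrsim LF_0$.
\end{lemma}
\begin{proof}
Relabel so that $\Lambda=|1+D_0|$ is the maximum. Let $p=(I-D_1R)(I-D_2R)s$. Then $p^k-D_0\sum_{j<k}p^j=-\tau h(1+\eta k)$, and therefore
\[
p^{k+1}-p^k=-\tau h(D_0+\eta)(1+D_0)^k .
\]
Here $|D_0+\eta|\ge\Lambda-1\ge g_0$. Let $J=\lfloor K/4\rfloor$. Since $|D_1|,|D_2|\le2\Lambda$, we have $|p^k|\le9\Lambda^2J^2\max_{j\le J}|s^j|$ for $k\le J$. Taking $k=J-1$ above gives
\[
\max_{j\le J}|s^j|\ge\frac{\tau|h|g_0(1+g_0)^{J-3}}{18J^2}.
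\]
Moreover $w_j\ge|s^j|/N$, and $t,\delta,g_0\gtrsim1/K$. Lemma~\ref{bias} thus yields
\[
\sqrt{\cE_K}\gtrsim\sqrt{LF_0}\,\frac{(1+g_0)^{J-3}}{NK^6}.
\]
The fraction is at least $1$ for $K\ge K_0$, provided $C_0$ is large enough.
\end{proof}

Let $\kappa_j=\kappa_j(\ell)$, $j\ge1$, be the convolution kernel of $RP(R)^{-1}$. With $G_j=\sum_{1\le l<j}\kappa_l$, it satisfies
\begin{equation}\label{kap}
\kappa_1=1,\qquad\kappa_{j+1}=(1-A)\kappa_j-BG_j .
\end{equation}
In particular, $\kappa_j$ is a polynomial in $\ell$.

\begin{lemma}[Impulse response]\label{kernel}
If $p:=1-A/2+B/4\ge1/8$, then $\kappa_j^2\le8$ for all $j$. Moreover, for all $T\ge1$,
\[
\Sigma_T:=\sum_{j\le T}\kappa_j^2\gtrsim\min\{T,1/A\}.
\]
\end{lemma}
\begin{proof}
Recall that $0\le B\le A$, so $p\le1$. Let $\mathcal V_j=p\kappa_j^2+\frac B4(G_j+G_{j+1})^2$. Substituting \eqref{kap} gives
\[
\mathcal V_1=1-\frac{A-B}2,\qquad\mathcal V_{j+1}-\mathcal V_j=-\frac{A-B}2(\kappa_j+\kappa_{j+1})^2 .
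\]
Hence $\kappa_j^2\le1/p\le8$.

The second claim is immediate if $T=1$, if $A\ge1/2$, or if $\Sigma_T\ge1/(8A)$. Otherwise $\mathcal V_j\ge1-A/2-2A\Sigma_T\ge1/2$ for all $j\le T$. Multiply \eqref{kap} by $G_j$ and sum by parts:
\[
B\sum_{j\le T}G_j^2=-\kappa_{T+1}G_T+\sum_{j=2}^T\kappa_j\kappa_{j-1}-\frac A2(G_{T+1}^2-\Sigma_T)\le3\sqrt{T\Sigma_T}+2\Sigma_T .
\]
Therefore
\[
\frac T4\le\sum_{j<T}\mathcal V_j\le\Sigma_T+B\sum_{j\le T}G_j^2\le3\Sigma_T+3\sqrt{T\Sigma_T},
\]
which implies $\Sigma_T\gtrsim T$.
\end{proof}

\begin{lemma}[Bias from disagreement]\label{kink}
Suppose $a(1/2-\rho/4)\le7/8$ and $1\le T\le c_0/t$. Let $\upsilon_1,\dots,\upsilon_N$ be the diagonal entries of $\sum_{j\le T}W_\gamma^2\kappa_j(M)^2$. Then $\sqrt{\cE_K}\gtrsim t\sigma X$, where
\[
X=\sqrt{\frac2\pi}\,\frac1N\sum_i\sqrt{\upsilon_i}-6c_0\Big(\frac1N\sum_i\upsilon_i\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
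Take $f_i=f$ on $\RR$ with $f'(x)=\frac L3(2x+|x|)$. Use $x^0=0$, Gaussian noise of variance $\sigma^2$, and the identity compressor. By \eqref{v},
\[
\x^k=-\tau\sum_{j=1}^kW_\gamma\kappa_j(M)\g^{k-j}.
\]
Lemma~\ref{kernel} applies to every mode, so each matrix in this sum has spectral norm at most $3$.

Fix $k\ge T$. Couple the run with a second run $\x'$ in which the noise is negated at times $k-T,\dots,k-1$. The two runs have the same law. Their half-difference $\tilde\x=(\x-\x')/2$ therefore satisfies $\Ex|x_i^k|\ge\Ex|\tilde x_i^k|$.

Let $Y=-\tau\sum_{j\le T}W_\gamma\kappa_j(M)\bom^{k-j}$, so that $Y_i$ is Gaussian with variance $\tau^2\sigma^2\upsilon_i$. At every time up to $k$, the part of $\tilde\x$ driven directly by the noise has $L^2$ norm at most $\|Y\|_{L^2}$. Since $f'$ is $L$-Lipschitz, the remaining part has norm at most $3tT\max_{j\le k}\|\tilde\x^j\|_{L^2}$. As $3tT\le1/2$, this maximum is at most $2\|Y\|_{L^2}$. Hence $\|\tilde\x^k-Y\|_{L^2}\le6c_0\|Y\|_{L^2}$, and
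\[
\frac1N\sum_i\Ex|x_i^k|\ge\tau\sigma X\qquad(k\ge T).
\]
Now $V^k=-\Ex\bar v^k$ satisfies $V^{k+1}=(1-\frac{2t}3)V^k+\frac t{3N}\sum_i\Ex|x_i^k|$. For $k\ge K/2$ we have $k-T\ge2/t$ by \eqref{red}, so $V^k\ge\tau\sigma X/4$. The claim follows from $|f'(x)|\ge L|x|/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
First apply Lemma~\ref{bias} with $\zeta=0$, $\varphi_i=0$, and Gaussian noise of variance $\sigma^2$ along one axis of $\CC$. Then $w_j\gtrsim\tau\sigma$ for all $j$. With $\delta'=\delta$ and $K\ge1/\delta$, we get $\cE_K\gtrsim t^2\sigma^2/\delta$. This also accounts for all modes with $\ell_i>1/4$ in \eqref{lb}. In view of \eqref{huber} and the bound for $i=1$, two claims remain:
\begin{enumerate}
\item[(I)] $\cE_K\gtrsim\min\{LF_0,t^2\sigma^2\Gamma\}$, where $\Gamma=\frac1N\sum_{0<\ell_i\le1/4}(\delta\ell_i+t)^{-1}\le(\delta/\chi+t)^{-1}$.
\item[(II)] If $W=W^\circ$ and $t\ge4\cdot10^4\,\delta/\chi$, then $\cE_K\gtrsim LF_0\chi/(\delta K)$.
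\end{enumerate}
Both hold whenever $\cE_K\gtrsim LF_0$. We distinguish four cases.

\medskip\noindent\textbf{Case 1: $\eta\le2000\,\delta/\chi$.}
With $\zeta=0$ and $\delta'=1/2$, Lemma~\ref{bias} gives
\[
\sqrt{\cE_K}\gtrsim L\min\{K,1/\eta\}\min_{j\le K/4}w_j\gtrsim\frac{L\chi}\delta\min_{j\le K/4}w_j .
\]
The noisy instance above yields $\cE_K\gtrsim t^2\sigma^2\chi^2/\delta^2$, which proves (I). For (II), remove the noise, and let every $\varphi_i$ be the Huber function of $\operatorname{Re}x_\CC$ used for \eqref{huber}, with the same starting point. Then $w_j=\tau G$, so
\[
\cE_K\gtrsim\frac{t^2\chi^2}{\delta^2}\cdot\frac{LF_0}{tK}\ge\frac{LF_0\chi}{\delta K}.
\]

In Cases 2 and 3 we choose an eigenvector $\sq$ with eigenvalue $\ell>0$, and set $\varphi_i=\sqrt{NLF_0}\,\sq_i\operatorname{Re}x_\CC$ and $x^0=0$. Then $f=\frac L2x_\RR^2$ and $\varsigma_0^2=LF_0$. Substituting $\nu=\zeta s$ in \eqref{s} gives \eqref{Pi} with $\Pi=(1-\zeta)Q+\zeta$. A point $y_0$ is a root of $\Pi$ when $\zeta=Q(y_0)/(Q(y_0)-1)$. To apply Lemma~\ref{blow}, it therefore suffices to find $y_0$ with
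\begin{equation}\label{goal}
|1+1/y_0|\ge1+g_0,\qquad|\zeta|^2\le1-3\delta/2 .
\end{equation}

\medskip\noindent\textbf{Case 2: $a(1/2-\rho/4)\ge7/8$.}
Take $\ell=1$. Then $P(-3/7)\le1-\frac67a(1/2-\rho/4)\le1/4$, and hence $Q(-3/7)\le1/4$. Since $Q(0)=1$, some $y_0\in[-3/7,0)$ has $Q(y_0)=1/4$. Then $\zeta=-1/3$ and $|1+1/y_0|\ge4/3$, so \eqref{goal} holds.

\medskip\noindent\textbf{Case 3: neither Case 1 nor Case 2 holds, and $a>10^4\delta$.}
Here $a<7/2$, and thus $\delta<3.5\cdot10^{-4}$. Let $\ell$ be the smallest eigenvalue with $a\ell\ge1000\,\delta\eta$. It exists because $\ell_N=1$. If $\ell=\ell_2$, then $A<7/(2\chi)$. Otherwise $A<4000\,\delta\eta$, by gradedness. In both situations,
\begin{equation}\label{win}
1000\,\delta\eta\le A\le\frac\eta{500\,\delta}.
\end{equation}
Write $P(y)=(1+r_1y)(1+r_2y)$ with $|r_1|\ge|r_2|$. Either $r_1,r_2$ are positive with $A/2\le r_1\le A$, or they are complex conjugates with real part $A/2$. Order $\eta,|r_1|,|r_2|$ as $m_1\ge m_2\ge m_3$. In both alternatives, \eqref{win} and the hypotheses of this case give
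\[
m_2/m_1\ge500\,\delta,\qquad m_2\ge\min\{\eta,A/2\}\ge2000\,\delta/\chi .
\]

Follow the ray $\arg y=5\pi/12$ from the origin to $|y|=4/m_2$. The three factors of $Q$ avoid $(-\infty,0]$. The sum of their principal arguments is therefore continuous, and it starts at $0$.

At the endpoint, two of the factors $1+ry$ have $|ry|\ge4$. In the complex alternative we take these to be the conjugate pair. Their arguments sum to at least $5\pi/6-2\arcsin(1/4)>2\pi/3$. The third factor has real $r>0$, so its argument is nonnegative. Hence some $y_0$ on this segment has $\arg Q(y_0)=2\pi/3$.

At that point $|Q(y_0)|\le125\,m_1/m_2$, so $\operatorname{Re}(1/Q(y_0))\le-2\delta$. Consequently
\[
|\zeta|^2=|1-1/Q(y_0)|^{-2}\le(1+4\delta)^{-1}\le1-2\delta .
\]
Also $\operatorname{Re}(1/y_0)\ge m_2/16\ge g_0$. This proves \eqref{goal}.

\medskip\noindent\textbf{Case 4: Case 2 does not hold, and $a\le10^4\delta$.}
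We prove (I) with Lemma~\ref{kink}. If $W$ is walk-regular, take $T=\lfloor c_0/t\rfloor$. All $\upsilon_i$ are equal, because they are the diagonal entries of a polynomial in $W$. On modes with $\ell_i\le1/4$, the eigenvalue of $W_\gamma$ is at least $1/2$. Lemma~\ref{kernel} thus gives
\[
\upsilon_1\ge\frac1{4N}\sum_{\ell_i\le1/4}\Sigma_T(\ell_i)\gtrsim\Gamma,
\]
and $X\gtrsim\sqrt\Gamma$ follows from $6c_0\le1/2$.

If $W=W^\circ$, take $T=\min\{\lfloor c_0/t\rfloor,\lceil\chi/\delta\rceil\}$. Every $\upsilon_i$ is at most $8T$. For $i>2m$, the $i$th coordinate vector minus $\one/N$ is an eigenvector of $M$ with eigenvalue $1/\chi$. These agents, at least half of the total, therefore have $\upsilon_i\ge\frac3{16}\Sigma_T(1/\chi)\ge cT$, with $c$ independent of $c_0$. Fixing $c_0$ small enough gives $X\gtrsim\sqrt T\gtrsim\sqrt\Gamma$. This proves (I).

For (II), use \eqref{comp}--\eqref{obj} with $\zeta=0$, $\delta'=\delta$, $x^0=0$ and no noise. Set
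\[
\varphi_i=\tfrac L2|x_\CC|^2\quad(i\le N-2),\qquad\varphi_{N-1},\varphi_N=-\tfrac L2|x_\CC|^2\pm\sqrt{LF_0}\operatorname{Re}x_\CC .
\]
Since $N\ge4$, we have $f\ge0=f(0)$ and $\varsigma_0^2\le LF_0$. Let $\sq$ be the normalized difference of the last two coordinate vectors. It is an eigenvector of $M$ with eigenvalue $1/\chi$, and of $W_\gamma$ with eigenvalue $\psi\ge1/2$. In this mode of the complex coordinate, $\nu=0$, $v=Rs$ and $g=-L\psi v+\sqrt{2LF_0}$. Thus \eqref{s} gives \eqref{Pi} with
\[
\Pi(y)=(1+\eta y)\big(P(y)-t\psi y\big).
\]
Write the second factor as $(1-D_1y)(1-D_2y)$ and evaluate it at $y=-1$. Since $A\le10^4\delta/\chi\le t/4$,
\[
(1+D_1)(1+D_2)=1-A+t\psi+B\ge1+t/4\ge(1+g_0)^2 .
\]
Lemma~\ref{blow} proves (II), and with it the theorem. \qed

\subsection{Proof of Corollary~\ref{cor3}}
(a) The upper bound is \eqref{rate}, with $\cH\le N\chi$ and $\varsigma_0^2\le LF_0$. For the lower bound, put $t_1=\min\{\tau L,\delta/\chi\}$. The noise terms of \eqref{lb} increase with $\tau$, and at least $N/2$ eigenvalues equal $1/\chi$. The two bounds of Theorem~\ref{thm3} therefore give
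\[
\cE_K\gtrsim\min\Big\{LF_0,\ \frac{LF_0}{t_1K}+\frac{t_1\sigma^2}N+\frac{t_1^2\sigma^2\chi}\delta\Big\}.
\]
The arithmetic--geometric mean inequality yields the first two terms of the claim. The bound $t_1\le\delta/\chi$ yields the third.

(b) Suppose $\cE_K\le b/\sqrt{NK}$ for some $K$ in the stated range. Since $NK\ge\max\{N,\cH/\delta\}$, we have $(NK)^3\ge N\cH^2/\delta^2\ge1/c_b$. For small $c_b$, the minimum in \eqref{lb} thus cannot be $LF_0=1$. Its second entry is then at most $b'/\sqrt{NK}$, where $b'=Cb$. This forces $\tau\ge t_0:=\sqrt{N/K}/b'$. By monotonicity in $\tau$,
\[
\frac{t_0N}\delta+\sum_{i=1}^N\frac{t_0}{\delta\ell_i+t_0}\le b'^2 .
\]
Hence at most $j=\lceil2b'^2\rceil$ indices have $\delta\ell_i\le t_0$, and
\[
N+\sum_{i>j}\frac1{\ell_i}\le\frac{2b'^2\delta}{t_0}.
\]
By gradedness, $1/\ell_i\le4^j/\ell_{\min\{j+1,N\}}$ for $2\le i\le\min\{j,N\}$. Therefore $\cH\le2b'^2(1+j4^j)\delta/t_0$. Since $K=N/(b't_0)^2$, we get $K\ge c_b'N\cH^2/\delta^2$, where $c_b'>0$ depends only on $b$. Choosing $c_b<c_b'$ gives a contradiction. \qed

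\end{document}
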